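\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\rf}[2]{#1^{\overline{#2}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{An elementary proof of the Okoth--Wagner formulas for $k$-plane trees and $k$-noncrossing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-\emph{plane tree}, every vertex carries one of the labels $1,\ldots,k$, and adjacent labels add up to at most $k+1$. Okoth and Wagner used generating functions and Lagrange inversion to obtain a product formula for the number of these trees when the multiplicity of every label is given. We prove their theorem by a short induction in which each step deletes one vertex and produces one linear factor. The only identity needed is Vandermonde's. The same method yields their formulas for $k$-\emph{noncrossing trees}.
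\end{abstract}

\section{Introduction and Preliminaries}
\label{sec:intro}

Plane trees, that is, rooted trees in which the children of each vertex are linearly ordered, are among the best-known Catalan objects. Gu, Prodinger and Wagner \cite{GPW} introduced a labelled version that leads to generalised Catalan numbers. A \emph{$k$-plane tree} is a plane tree with vertex labels from $[k]=\{1,\ldots,k\}$ in which the labels $i,j$ of any two adjacent vertices satisfy $i+j\leq k+1$.

\medskip

Okoth and Wagner \cite{OW} counted the $k$-plane trees of a given \emph{type} $(\ell_1,\ldots,\ell_k)$, meaning that the label $i$ is used exactly $\ell_i\geq 0$ times. Their result extends formulas of Kirschenhofer, Prodinger and Tichy \cite{KPT} for $k=2$. It has since been applied to random matrices by Bisi and Cunden \cite{BC}, and more general labelling rules are studied in \cite{DFHTW}. The purpose of this note is to give a simple proof of it.

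\medskip

Let $\chi(P)$ be $1$ if the statement $P$ is true and $0$ otherwise. We write $\rf{x}{m}=x(x+1)\cdots(x+m-1)$ and $\binom{x}{m}=x(x-1)\cdots(x-m+1)/m!$; both equal $1$ for $m=0$, whatever $x$ is. For $i,j\in[k]$, put
$$\eps_{ij}=\chi(i+j\leq k+1)\qquad\text{and}\qquad b_i=\sum_{j=1}^{k+1-i}\ell_j+\sum_{j=i}^{k}\ell_j-1-\eps_{ii}.$$

\begin{thm}[{\cite[Theorem 1.1]{OW}}]\label{thm:plane}
Suppose that $n=\ell_1+\cdots+\ell_k>1$. There are
$$\frac{\ell_h}{(2n-1)(n-1+\eps_{hh})}\prod_{i=1}^k\binom{b_i+\eps_{hi}}{\ell_i}$$
$k$-plane trees of type $(\ell_1,\ldots,\ell_k)$ whose root has the label $h$, and
$$\frac{1}{n-1}\prod_{i=1}^k\binom{b_i}{\ell_i}$$
$k$-plane trees of this type altogether.
\end{thm}

This compact way of writing the total is taken from \cite{BC}. To recover the expressions printed in \cite{OW}, split each product into the factors with $i=r\leq\lceil k/2\rceil$ and those with $i=k+1-r$, $r\leq\lfloor k/2\rfloor$. In these two ranges we have, respectively,
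\begin{equation}\label{eq:dictionary}
b_r=2n-2-\sum_{j=1}^{r-1}\ell_j-\sum_{j=k+2-r}^{k}\ell_j,\qquad
b_{k+1-r}=\sum_{j=1}^{r}\ell_j+\sum_{j=k+1-r}^{k}\ell_j-1.
\end{equation}
If $h\leq\lceil k/2\rceil$, then $\eps_{hh}=\eps_{hr}=1$ and $\eps_{h,k+1-r}=\chi(r\geq h)$. Otherwise, $\eps_{hh}=\eps_{h,k+1-r}=0$ and $\eps_{hr}=\chi(r\leq k+1-h)$. As an example, the type $(1,2,1)$ has $(b_1,b_2,b_3)=(6,4,1)$. So there are $\frac13\binom61\binom42\binom11=12$ trees of this type, and the root labels $1,2,3$ occur $5,5,2$ times.

\medskip

The only earlier proof that we know of is the original one. It solves a system of $k$ functional equations by means of a special substitution, applies the Lagrange--B\"urmann formula, and extracts coefficients separately for small root labels, for large root labels and for the total. In Section~\ref{sec:plane}, we forget the root and the order of the children, and record them by vertex weights instead. The weighted count is found by deleting vertices one at a time, and all parts of Theorem~\ref{thm:plane} are special cases of it.

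\medskip

Our argument has its origins in the enumeration of spanning trees. The permitted edges form a threshold graph, and the induction follows the familiar reduction of such a graph by removing isolated and dominating vertices \cite{MP}. The closest earlier result is the factorisation of $\sum_T\prod_v x_v^{\deg_T v}$, summed over the spanning trees of a threshold graph, due to Martin and Reiner \cite[Theorem 4]{MR} and also covered by a bijection of Remmel and Williamson \cite{RW}. Proposition~\ref{pro:weighted} below is its counterpart for rising factorials. It could be deduced from that result by averaging over independent gamma variables $x_v$, but we prove it from scratch. For a weighted count of plane trees without restrictions on the edges, see Tessler \cite{Tessler}. Merging vertices one by one into a single vertex is the idea behind the blob code \cite{Picciotto}, and moving branches between vertices, together with the resulting symmetries, is the method of Bernardi and Morales \cite{BM}. No result from these works is used in the proofs.

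\medskip

Section~\ref{sec:noncrossing} deals with the second theorem of \cite{OW}. A \emph{noncrossing tree} is a tree on points $p_1,\ldots,p_n$, placed in this order on a circle, whose edges are chords that do not cross. It is rooted at $p_1$. A child $p_t$ of $p_s$ is called \emph{upper} if $t>s$ and \emph{lower} if $t<s$. In a \emph{$k$-noncrossing tree}, the vertices have labels from $[k]$, and the labels of a vertex and any one of its upper children add up to at most $k+1$. Lower children are not restricted.

\begin{thm}[{\cite[Theorem 1.2]{OW}}]\label{thm:noncrossing}
Suppose that $n=\ell_1+\cdots+\ell_k>1$. There are
$$\frac{\ell_h}{4n-3}\left(\frac{2}{2n-2+\eps_{hh}}\prod_{i=1}^k\binom{b_i+n-1+\eps_{hi}}{\ell_i}-\frac{1}{b_h+n}\prod_{i=1}^k\binom{b_i+n-\chi(i<h)}{\ell_i}\right)$$
$k$-noncrossing trees of type $(\ell_1,\ldots,\ell_k)$ whose root has the label $h$, and
$$\frac{1}{n-1}\prod_{i=1}^k\binom{b_i+n-1}{\ell_i}-\frac{1}{2n-1}\prod_{i=1}^k\binom{b_i+n}{\ell_i}$$
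$k$-noncrossing trees of this type altogether.
\end{thm}

Here too, \eqref{eq:dictionary} turns the formulas into those of \cite{OW}, factor by factor.

\section{Plane trees}
\label{sec:plane}

We work on the vertex set $V=[n]$, with fixed labels $\lambda_1\leq\cdots\leq\lambda_n$ from $[k]$. Let
$$N(v)=\{u\in V:\lambda_u+\lambda_v\leq k+1\}\qquad\text{and}\qquad S=\{v\in V: v\in N(v)\}.$$
A tree is \emph{admissible} if $u\in N(v)$ for each of its edges $uv$. Given positive integer weights $w_v$, we write $w(X)=\sum_{v\in X}w_v$ and define
$$Z=\sum_T\prod_{v\in V}\rf{w_v}{d_v-1}.$$
Here $T$ runs through the admissible trees on $V$, without root or ordering, and $d_v$ is the degree of $v$ in $T$. Finally, set
$$f_v=w(N(v))+|\{u\in V:u>v\}|-\chi(v\in S)\qquad\text{and}\qquad D=w(S)+|V\setminus S|-1.$$

\begin{pro}\label{pro:weighted}
For $n>1$, we have $(w(V)+n-2)\,D\,Z=f_1f_2\cdots f_n$.
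\end{pro}

\begin{proof}
If $\lambda_1+\lambda_n>k+1$, then $N(n)$ is empty and $Z=f_n=0$. So assume that $N(1)=V$. Then vertex $1$ lies in $S$ and in every $N(v)$, and $f_1=w(V)+n-2$. We prove $DZ=f_2\cdots f_n$ by induction on $n$. For $n=2$ we have $Z=1$ and $N(2)=S$, hence $D=f_2$.

Let $n>2$. We will delete one vertex and increase the weight of vertex $1$, leaving the other weights as they are. Primes refer to the resulting smaller instance.

\medskip

\emph{Case 1: $\lambda_2+\lambda_n>k+1$, so that $N(n)=\{1\}$.} Delete vertex $n$ and put $w_1'=w_1+1$. In every admissible tree, $n$ is a leaf attached to $1$, and $d_1\geq2$. Since $\rf{w_1}{d_1-1}=w_1\rf{(w_1+1)}{d_1-2}$, we get
$$Z=w_1Z'=f_nZ'.$$

\emph{Case 2: $\lambda_2+\lambda_n\leq k+1$, so that $N(2)=V$.} Delete vertex $2$ and put $w_1'=w_1+w_2$. Given an admissible tree on $V$, detach all branches at $2$ that do not contain $1$ and attach them to $1$. This produces an admissible tree $T^*$ in which $2$ is a leaf. Suppose that $T^*$ has $m$ branches at $1$ that do not contain $2$. The trees that lead to $T^*$ are obtained by handing an arbitrary subset of these branches back to $2$. Only $d_1$ and $d_2$ depend on the subset, and by Vandermonde's identity the two vertices contribute
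$$\sum_{i=0}^m\binom mi\rf{w_1}{m-i}\,\rf{w_2}{i}=\rf{(w_1+w_2)}{m}$$
in total. Thus $Z=\sum_{T^*}\prod_{v\neq2}\rf{(w'_v)}{d_v-1}$. Now $T^*$ is an arbitrary admissible tree $T'$ on $V\setminus\{2\}$ with the leaf $2$ attached to an arbitrary vertex $u$. Attaching the leaf multiplies the term of $T'$ in $Z'$ by $w'_u+d'_u-1$. The sum of these multipliers over $u$ is $w(V)+2(n-2)-(n-1)$, so
$$Z=(w(V)+n-3)Z'=f_2Z'.$$

In both cases, $D'=D$ and $f'_v=f_v$ for all remaining $v\neq1$. Indeed, in Case~1 the weights of $S$ and $N(v)$ go up by one, while $V\setminus S$ and $\{u:u>v\}$ each lose the element $n$. In Case~2, weight is only moved from $2$ to $1$, and both vertices lie in $S$ and in $N(v)$. The claim now follows from the induction hypothesis.
\end{proof}

We denote the value of $f_v$ for unit weights by
$$\beta_v=|N(v)|+|\{u\in V:u>v\}|-\chi(v\in S).$$

\begin{cor}\label{cor:plane}
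For $n>1$, the number of admissible plane trees on $V$ with a given root $\rho$ and the number of all admissible plane trees on $V$ are, respectively,
$$\frac{\prod_{v}\big(\beta_v+\chi(\rho\in N(v))\big)}{(2n-1)\big(n-1+\chi(\rho\in S)\big)}\qquad\text{and}\qquad\frac{\prod_v\beta_v}{n-1}.$$
\end{cor}

\begin{proof}
A tree can be made into a plane tree with root $\rho$ in $d_\rho\prod_v(d_v-1)!$ ways. As $\rf{1}{d-1}=(d-1)!$ and $\rf{2}{d-1}=d!$, the first number is $Z$ for $w_\rho=2$ and all other weights equal to $1$. As $\sum_\rho d_\rho=2n-2$, the second is $(2n-2)Z$ for unit weights. Now apply Proposition~\ref{pro:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\ell_i$ of the vertices in $V$ have the label $i$. A plane tree has no nontrivial automorphism, so each $k$-plane tree of type $(\ell_1,\ldots,\ell_k)$ corresponds to exactly $\ell_1!\cdots\ell_k!$ admissible plane trees on $V$. As $v$ runs through the vertices labelled $i$ in increasing order, $\beta_v$ takes the values $b_i,b_i-1,\ldots,b_i-\ell_i+1$. Hence, for every $x$,
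\begin{equation}\label{eq:block}
\frac{1}{\ell_i!}\prod_{v:\,\lambda_v=i}(\beta_v+x)=\binom{b_i+x}{\ell_i}.
\end{equation}
There are $\ell_h$ possible roots $\rho$ with the label $h$, and each satisfies $\chi(\rho\in S)=\eps_{hh}$ and $\chi(\rho\in N(v))=\eps_{h\lambda_v}$. Dividing the numbers in Corollary~\ref{cor:plane} by $\ell_1!\cdots\ell_k!$ therefore gives both formulas.
\end{proof}

\section{Noncrossing trees}
\label{sec:noncrossing}

We use the standard description of noncrossing trees known as the butterfly decomposition \cite{FN,PP}. Recording the lower and the upper children of every vertex in increasing order is a bijection from noncrossing trees to rooted trees in which the root has one ordered list of children (the upper list) and every other vertex has two (a lower and an upper list). Lists may be empty. The order on the circle is recovered by writing down, recursively, the subtrees of the lower children, then the vertex itself, and then the subtrees of the upper children.

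\medskip

Erasing the edges to lower children breaks a $k$-noncrossing tree into $k$-plane trees, so we first count forests. We keep the notation of Section~\ref{sec:plane}. Let $\mathcal F$ be the set of unordered forests of admissible plane trees with vertex set $V$, and let $j=j(F)$ be the number of trees in a forest $F$. For a fixed vertex $\rho$, let $\mathcal F_\rho$ consist of the forests in which $\rho$ is a root, and let $c=c(F)$ be the number of vertices in the tree of $\rho$. For a positive integer $a$, define
$$U(a)=\sum_{F\in\mathcal F}\rf{a}{j-1},\qquad A=\sum_{F\in\mathcal F_\rho}\rf{a}{j-1},\qquad B=\sum_{F\in\mathcal F_\rho}(2c-1)\,\rf{a}{j-1}.$$
There are $\rf am$ ways to distribute $m$ distinct objects over $a$ numbered ordered lists. So $A$ counts \emph{arrangements}: forests in $\mathcal F_\rho$ whose roots other than $\rho$ have been distributed over $a$ additional lists, which we call \emph{free}. A list with $m$ entries has $m+1$ \emph{gaps} at which a new entry can be inserted, and the lists of children in a plane tree with $c$ vertices have $2c-1$ gaps. So $B$ counts arrangements with a marked gap in the tree of $\rho$.

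\begin{pro}\label{pro:forests}
For $n\geq1$, we have
$$U(a)=\frac{\prod_v(\beta_v+a)}{a+n-1}\qquad\text{and}\qquad B=\frac{\prod_v\big(\beta_v+a+\chi(\rho\in N(v))\big)}{a+n-1+\chi(\rho\in S)}.$$
\end{pro}

\begin{proof}
Add a new first vertex $0$ with label $1$ and weight $a$; it may be adjacent to any vertex. If all other weights are $1$, then $Z=U(a)$: root the tree at $0$, order the children of each $v\in V$ in one of $(d_v-1)!$ ways, and delete $0$ to obtain a forest with $j=d_0$ trees.

If $w_\rho$ is raised to $2$, then $Z$ counts admissible trees rooted at $\rho$ in which the children of each $v\in V$ are ordered and those of $0$ are distributed over $a$ lists. Deleting $0$ leaves an arrangement and a gap in the tree of $\rho$, so $Z=B$.

In both cases, apply Proposition~\ref{pro:weighted} to $V\cup\{0\}$. The factor $f_0$ cancels the first factor on the left, and $D$ is the stated denominator.
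\end{proof}

This is enough for the total number of $k$-noncrossing trees. To prescribe the root label we also need $A$, which we obtain by deleting vertices once more.

\begin{pro}\label{pro:root}
For $n\geq1$, we have
$$(2n+2a-1)A-B=2aQ,\qquad\text{where}\quad Q=\prod_{v\neq\rho}\big(\beta_v+a+\chi(v>\rho)\big).$$
\end{pro}

\begin{proof}
We use induction on $n$, for all $a$ simultaneously. If $n=1$, then $A=B=Q=1$. Let $n>1$, and put $g=a+2n-2$ and $M=2n+2a-1=g+a+1$. Either $N(n)=\emptyset$ and $\beta_n=0$, or $N(1)=V$ and $\beta_1=2n-2$. Deleting vertex $n$ in the first situation, or vertex $1$ in the second, lowers every other $\beta_v$ by one. Primes refer to the instance with this vertex deleted and with $a+1$ in place of $a$. Note that $M$, $a+n$ and the numbers $\beta_v+a$ are the same in both instances.

\medskip

\emph{Case 1: $N(n)=\emptyset$.} Vertex $n$ forms a tree by itself in every forest. If $\rho=n$, then $A=B=U(a)=aQ/(a+n-1)$ by Proposition~\ref{pro:forests}, and the claim follows.

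If $\rho\neq n$, then $n$ lies in one of the $a$ free lists. Delete it, and let the entries that came after it form free list number $a+1$. This map is $a$-to-one onto the smaller arrangements and does not affect the tree of $\rho$. Thus $A=aA'$ and $B=aB'$, so $MA-B=2a(a+1)Q'=2aQ$.

\medskip

\emph{Case 2: $N(1)=V$.} Delete vertex $1$, and let its children form free list number $a+1$. If $\rho=1$, the result is an arbitrary forest on $V\setminus\{1\}$ with all its roots distributed over $a+1$ lists. Since $\rf{(a+1)}{j}=(a+1)\rf{(a+2)}{j-1}$, the formula for $U(a+2)$ on $V\setminus\{1\}$ gives $A=(a+1)Q/(a+n)$. Proposition~\ref{pro:forests} also gives $B=(g+1)Q/(a+n)$, and the claim follows from $M(a+1)-(g+1)=2a(a+n)$.

If $\rho\neq1$, the result is a smaller arrangement together with the gap that vertex $1$ occupied. Say that a gap \emph{belongs} to a free list if it lies in that list or in one of the trees rooted there. Vertex $1$ can be put back into precisely those gaps that do not belong to list $a+1$. A smaller arrangement has $n+a$ lists with $n-2$ entries altogether, and hence $g$ gaps. Of the $gA'$ gaps in all smaller arrangements, $B'$ lie in the tree of $\rho$. By symmetry, the others are shared equally among the $a+1$ free lists. Therefore
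$$A=gA'-\frac{gA'-B'}{a+1}=\frac{agA'+B'}{a+1}.$$
Moreover, $Q=gQ'$, and $B=(g+1)B'$ by Proposition~\ref{pro:forests}. As $(a+1)(g+1)=ag+M$, we conclude that
\[MA-B=\frac{ag}{a+1}(MA'-B')=2agQ'=2aQ.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncrossing}]
As before, we identify the vertices with the elements of $V$ in a way that respects the labels; this numbering has nothing to do with the positions on the circle. Every $k$-noncrossing tree of the given type is then counted $\ell_1!\cdots\ell_k!$ times.

If the root is $\rho$, erasing the edges to lower children leaves a forest $F\in\mathcal F_\rho$. We claim that the number of trees that lead to a given $F$ is
\begin{equation}\label{eq:assemble}
\frac{c-1}{n-1}\,\rf{(n-1)}{j-1}.
\end{equation}
This is clear for $j=1$, where $c=n$. For $j>1$, let $c_1=c,c_2,\ldots,c_j$ be the sizes of the components of $F$. The erased edges join the components according to a tree on $[j]$ with root $1$ and degrees $d_1,\ldots,d_j$, say. The first component offers $c_1-1$ lower lists, and the $i$-th offers $c_i$ for $i>1$. So this tree on $[j]$ can be realised in
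$$\rf{(c_1-1)}{d_1}\prod_{i=2}^j\rf{c_i}{d_i-1}=(c-1)\prod_{i=1}^j\rf{c_i}{d_i-1}$$
ways. We sum over all trees on $[j]$ by Proposition~\ref{pro:weighted}, with all labels equal to $1$ and with weights $c_i$. Here $D=n-1$ and $f_2\cdots f_j=\rf{(n-1)}{j-1}$, which proves \eqref{eq:assemble}.

\medskip

Now take $a=n-1$, so that $2n+2a-1=4n-3=4a+1$. By \eqref{eq:assemble} and Proposition~\ref{pro:root}, the number of trees with root $\rho$ is
$$\frac{B-A}{2a}=\frac{1}{2a}\Big(B-\frac{B+2aQ}{4a+1}\Big)=\frac{2B-Q}{4n-3}.$$
We may assume $\ell_h>0$. All $\ell_h$ roots labelled $h$ give the same count, so let $\rho$ be the first of them. Then $\beta_\rho=b_h$, and
$$B=\frac{\prod_v(\beta_v+n-1+\eps_{h\lambda_v})}{2n-2+\eps_{hh}},\qquad Q=\frac{\prod_v\big(\beta_v+n-\chi(\lambda_v<h)\big)}{b_h+n}.$$
Multiplying by $\ell_h/(\ell_1!\cdots\ell_k!)$ and using \eqref{eq:block}, we obtain the first formula.

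\medskip

For the total, fix $F\in\mathcal F$ and sum \eqref{eq:assemble} over the $j$ roots of $F$ that can play the role of $\rho$. Since $n-j=2(n-1)-(n+j-2)$, the result is
$$\frac{n-j}{n-1}\,\rf{(n-1)}{j-1}=2\,\rf{(n-1)}{j-1}-\rf{n}{j-1}.$$
The sum over all $F$ is thus $2U(n-1)-U(n)$, and the second formula follows from Proposition~\ref{pro:forests} and \eqref{eq:block}.
\end{proof}

\end{document}
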